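\documentclass[10pt]{article}
\usepackage[a4paper,scale=.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbf E}
\newcommand{\bs}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\mathcal L}
\newcommand{\Wa}{\mathcal W}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}
\title{The optimal uniform rate of convergence\\ for the profile of trees with a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
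\maketitle

\begin{abstract}
Consider a uniform plane tree whose $n$ vertices have $d_1\geq d_2\geq\cdots$ children, and let $b^2=\sum_{i\le n}(d_i-1)^2$. Angtuncio and Uribe Bravo proved, under an integrability hypothesis, that its rescaled profile converges to the Lamperti transform of an excursion with jumps $\beta_i=\lim d_i/b$. We prove a Berry--Esseen version of their theorem, without that hypothesis. For every degree sequence and every limiting excursion of unbounded variation, the Wasserstein distance for the Skorohod metric between the discrete and continuous triples (breadth-first walk, profile, cumulative profile) is at most a universal constant times $(b/n+\sup_i|d_i/b-\beta_i|)^{1/4}$. This order is attained by degree sequences whose profile is no closer than that to any of the possible limits.
\end{abstract}

\noindent\emph{Keywords:} Random trees; exchangeable increment processes; Lamperti transform; strong approximation.

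\noindent\emph{AMS subject classifications:} 05C05; 60F17; 60G09; 60J80.

\section{Introduction and statement of the results}

The profile of a rooted tree lists the sizes of its generations. For conditioned Galton--Watson trees of finite variance, Aldous \cite{Al} conjectured that it converges, after rescaling, to the local time of the Brownian excursion. Drmota and Gittenberger \cite{DG} proved this, and Kersting \cite{Ke} treated stable offspring laws. Angtuncio and Uribe Bravo \cite{AU} extended these results to trees with a given degree sequence. The present paper determines how fast their convergence takes place, uniformly over all degree sequences.

We begin with the discrete objects.

\begin{definition}
A \emph{degree sequence} of size $n$ is a sequence $\bs=(N_i,i\ge0)$ of non-negative integers with $n=\sum N_i=1+\sum iN_i$. Its \emph{child sequence} $d_1\ge\dots\ge d_n$ contains $N_i$ copies of each $i$, and we set $d_i=0$ for $i>n$. Put
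\[
b^2=\sum_{i\le n}(d_i-1)^2\quad\text{and}\quad\delta=b/n .
\]
\end{definition}

Choose uniformly a plane tree having $N_i$ vertices with $i$ children, for each $i$. Its \emph{breadth-first walk} $S$ starts at $S_0=1$, and its $j$th increment is the number of children of the $j$th vertex in breadth-first order, minus one. If $z_k$ is the size of generation $k$ and $c_k=z_0+\dots+z_{k-1}$, then $z_k=S_{c_k}$. The rescaled walk, profile and cumulative profile are
\begin{equation}\label{scaling}
X^\bs_t=\frac{S_{\lfloor nt\rfloor\wedge n}}b,\qquad Z^\bs_t=\frac{z_{\lfloor t/\delta\rfloor}}b,\qquad C^\bs_t=\int_0^tZ^\bs_s\,ds,\qquad t\ge0 .
\end{equation}

The limits are built from exchangeable increment (EI) processes \cite{Ka}.

\begin{definition}
A \emph{parameter} is a pair $\theta=(\sigma,\beta)$ with $\sigma\ge0$, $\beta_1\ge\beta_2\ge\dots\ge0$ and $\sigma^2+\sum\beta_i^2=1$, such that $\sigma>0$ or $\sum\beta_i=\infty$. Take a Brownian bridge $W$ and uniform variables $U_i$ on $[0,1]$, all independent. The process
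\[
\sigma W_t+\sum_i\beta_i(\ind{U_i\le t}-t),\qquad t\in[0,1],
\]
attains its infimum at a unique time, at which it is continuous (see \cite[\S2]{AMP}). Its \emph{Vervaat transform} $X^\theta$ is obtained by moving the space-time origin cyclically to that point. We set $X^\theta=0$ on $[1,\infty)$.
\end{definition}

\begin{definition}[Lamperti transformation]
A c\`adl\`ag function $f:[0,\infty)\to[0,\infty)$ is \emph{admissible} if it vanishes on $[1,\infty)$ and $I_f(t)=\int_0^tds/f(s)$ is finite for $t<1$. Let $c_f$ be the inverse of $I_f$ on $[0,I_f(1))$, and let $c_f=1$ afterwards. The \emph{Lamperti pair} of $f$ is $\La f=(f\circ c_f,c_f)$.
\end{definition}

The process $X^\theta$ is almost surely admissible (see Proposition \ref{limit}), and we write $(Z^\theta,C^\theta)=\La X^\theta$. Up to normalization, Theorem 1 of \cite{AU} says the following. Suppose that $X^{\bs_k}$ converges weakly to $X^\theta$, that $\delta_k\to0$, and that
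\begin{equation}\label{integrability}
\int^{1-}\frac{dt}{X^\theta_t}<\infty\quad\text{a.s.}
\end{equation}
Then $(X^{\bs_k},Z^{\bs_k},C^{\bs_k})$ converges weakly to $(X^\theta,Z^\theta,C^\theta)$ in the product Skorohod topology.

Aldous, Miermont and Pitman \cite[Theorem 2]{AMP} had identified $Z^\theta$ as the profile of the inhomogeneous continuum random tree. Blanc-Renaudie \cite{BR} later proved that trees with a given degree sequence converge to that tree in the Gromov--Prokhorov sense; see also \cite{BHT}. Together these results give the convergence of the cumulative profile without \eqref{integrability}. All of these limit theorems are qualitative, and we know of no earlier rate of convergence for the profile in this generality.

To state one, we need a distance. For c\`adl\`ag functions on $[0,\infty)$ with values in $\mathbb R$, or in $\mathbb R^2$ with the maximum norm, let
\[
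\dist(f,f')=\inf_\lambda\max\{\|\lambda-\id\|,\ \|f-f'\circ\lambda\|\}.
\]
Here $\lambda$ ranges over the increasing homeomorphisms of $[0,\infty)$, and $\|\cdot\|$ is the supremum norm on the whole half-line. The distance between two triples is the larger of $\dist(X,X')$ and $\dist((Z,C),(Z',C'))$. For random functions or triples, $\Wa$ denotes the infimum of $\E[\dist\wedge1]$ over all couplings. Finally, the discrepancy between $\bs$ and $\theta$ is
\[
\eps=\eps(\bs,\theta)=\sup_{i\ge1}|d_i/b-\beta_i| .
\]

\begin{theorem}\label{main}
There is a universal constant $K$ such that, for every degree sequence $\bs$ and every parameter $\theta$,
\[
\Wa\big((X^\bs,Z^\bs,C^\bs),(X^\theta,Z^\theta,C^\theta)\big)\le K(\delta+\eps)^{1/4}.
\]
More precisely, the left-hand side is at most $K\delta^{1/4}+K\eps^{1/3}\log^K(3+1/\eps)$.
\end{theorem}

The constant does not depend on $\theta$. The bound therefore covers unbounded limiting trees, and it does not deteriorate as $X^\theta$ approaches a process of bounded variation.

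Every degree sequence has an accompanying parameter with $\eps\le1/b$, namely $\beta_i=(d_i-1)^+/b$ and $\sigma^2=N_0/b^2$. This gives the upper bound in the next result. The lower bound shows that $(\delta+\eps)^{1/4}$ is the exact order of the worst case in Theorem \ref{main}, even for the profile alone and with a free choice of the limit.

\begin{theorem}\label{optimal}
There is a universal constant $K$ such that, for all $t\in(0,1)$,
\[
K^{-1}t^{1/4}\le\sup_{\bs:\ \delta+1/b\le t}\ \inf_\theta\ \Wa(Z^\bs,Z^\theta)\le Kt^{1/4}.
\]
\end{theorem}

Particular families of trees may converge faster, and we do not claim that the secondary exponent $1/3$ is optimal. The theorem of \cite{AU} follows with two of its hypotheses removed.

\begin{corollary}\label{qualitative}
Let $\theta$ be a parameter, and let $(\bs_k)$ satisfy $b_k\to\infty$ and $d^k_i/b_k\to\beta_i$ for every $i$. Then $\delta_k+\eps_k\to0$. Hence $(X^{\bs_k},Z^{\bs_k},C^{\bs_k})$ converges weakly to $(X^\theta,Z^\theta,C^\theta)$.
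\end{corollary}

By Kallenberg's criterion \cite{Ka}, the assumption here amounts to the convergence of the breadth-first walks.

Let us describe the proof of Theorem \ref{main}. The equation $C'=X\circ C$ has many solutions starting from zero, so closeness of the walks does not by itself control the profiles. In \cite{AU} the unwanted solutions are excluded by a compactness argument and a path transformation. We instead fix $r$ of order $(\delta+\eps)^{1/3}$ and cut the tree at about $rb$ uniform vertices. Up to logarithms, this changes the profile by $r$, and it produces a forest whose walk starts from height $r$.

We then compare two such forests by coupling their walks with \emph{relative} error $r$. This ratio controls both the Lamperti time changes and the likelihood ratio of the two conditionings to stay positive. Small jumps are replaced by Brownian bridges, whose variances may differ by too much to be ignored. The excess is absorbed by displacing the times of the large jumps in a way that preserves their law. The only larger error, $\delta^{1/4}$, comes from two large increments of the walk falling in one generation. The same event yields the lower bound.

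Section \ref{sec:det} contains the deterministic tools, and Section \ref{sec:EI} the estimates on the walks. Section \ref{sec:thick} passes from trees to forests. Section \ref{sec:coupling} constructs the coupling and proves Theorem \ref{main}. Section \ref{sec:ex} proves Theorem \ref{optimal} and Corollary \ref{qualitative} and gives an example. Throughout, $K$ is a universal constant whose value may change from line to line.

\section{Deterministic estimates for the Lamperti transformation}\label{sec:det}

\begin{lemma}\label{lamperti}
Let $f$ and $f'$ be admissible.
\begin{enumerate}
\item[(i)] $\dist(f,f')\le\dist(\La f,\La f')$.
\item[(ii)] Let $\tau,\tau'\in(0,1)$ and let $\lambda:[0,\tau]\to[0,\tau']$ be an increasing homeomorphism. Suppose that $|\lambda-\id|$, $|f-f'\circ\lambda|$ and $|I_f-I_{f'}\circ\lambda|$ are at most $\eta$ on $[0,\tau]$. Suppose also that $f\le\eta$ on $[\tau,1]$, that $f'\le\eta$ on $[\tau',1]$, and that $\tau,\tau'\ge1-\eta$. Then $\dist(\La f,\La f')\le\eta$.
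\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), use the time change $I_{f'}\circ\lambda\circ c_f$ on $[0,I_f(\tau)]$, continued with slope one.

For (i), let $\kappa$ be a time change showing that $\dist(\La f,\La f')<\eta$. Let $T\le\infty$ be the first time at which $c_f$ or $c_{f'}\circ\kappa$ equals $1$. Define $\lambda=c_{f'}\circ\kappa\circ I_f$ on $[0,c_f(T))$, and continue it with slope one. Then $\|\lambda-\id\|\le\eta$, and $|f-f'\circ\lambda|\le\eta$ on $[0,c_f(T))$. Beyond that interval, one of $f$ and $f'\circ\lambda$ vanishes and the other is at most $\eta$.
\end{proof}

We apply \eqref{scaling} also to plane forests with $n$ vertices and $m$ trees. In that case $S_0=z_0=m$, the number $b$ is a prescribed normalization, and $\delta=b/n$. Superscripts will be dropped. The times $t_k=c_k/n$ satisfy $t_{k+1}-t_k=\delta X_{t_k}$, which is the Euler scheme of \cite{CPU,AU}. If $\hat X$ equals $X_{t_k}$ on $[t_k,t_{k+1})$ and vanishes on $[1,\infty)$, then
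\[
I_{\hat X}(t_k)=k\delta\quad\text{and}\quad(Z,C)=\La\hat X .
\]
Define
\[
w(f,h)=\sup_{s\le t\le t'\le s+h}\min\{|f(t)-f(s)|,|f(t')-f(t)|\}\quad\text{and}\quad\omega=w(X,\delta\|X\|).
\]

\begin{lemma}\label{freeze}
There is a time change $\lambda$ such that $\lambda(t_{k+1})\in(t_k,t_{k+1}]$ whenever $t_k<1$, and such that $\|\lambda-\id\|\le\delta\|X\|$ and $\|\hat X-X\circ\lambda\|\le2\omega$.
\end{lemma}

\begin{proof}
Let $\tau_k$ be the first $t\in(t_k,t_{k+1}]$ with $|X_t-X_{t_k}|>\omega$, or $t_{k+1}$ if there is none. By the definition of $\omega$, we have $|X_t-X_{\tau_k}|\le\omega$ on $[\tau_k,t_{k+1}]$. Hence $|X_t-X_{t_{k+1}}|\le2\omega$ there. Set $\lambda(t_{k+1})=\tau_k$, interpolate linearly, and continue with slope one after time $1$.
\end{proof}

\section{Estimates on forests and exchangeable increment processes}\label{sec:EI}

Let $d_1\ge\dots\ge d_n\ge0$ be integers such that the $\xi_i=d_i-1$ have sum $-m\le-1$. Under $\p$, let $\pi$ be a uniform permutation and $S_j=m+\xi_{\pi_1}+\dots+\xi_{\pi_j}$. Let $\Q$ be $\p$ conditioned on $S_j>0$ for all $j<n$. Under $\Q$, $S$ is the breadth-first walk of a uniform plane forest with these degrees. The depth-first walk has the same law.

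By the cycle lemma, exactly $m$ rotations of each permutation satisfy the positivity condition. This has three standard consequences.
\begin{itemize}
\item Rotation invariant functionals have the same law under $\p$ and $\Q$.
\item There are $m(n-1)!$ plane forests labelled by $\{1,\dots,n\}$ in which each vertex $i$ has $d_i$ children.
\item For $j<n$, the density of $\Q$ with respect to $\p$ on $\sigma(\pi_1,\dots,\pi_j)$ is
\begin{equation}\label{density}
D_j=\frac{nS_j}{m(n-j)}\ind{S_1,\dots,S_j>0}.
\end{equation}
In particular, $(n-j)/S_j$ is a $\Q$-supermartingale.
\end{itemize}
Fix a normalization $b\ge2$ with $b^2\le\sum\xi_i^2\le2b^2$, and write
\[
a_i=\xi_i/b,\qquad v(y)=\sum_i|a_i|\min(|a_i|,y).
\]

\subsection{Occupation of low levels}

The next proof decomposes the forest along an ancestral line, as in \cite{BM,Ma,ABHK}. Part (iii) is essentially known \cite{Ma}.

\begin{lemma}\label{occupation}
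Under $\Q$, for $y\ge1/b$ and integers $k\ge0$,
\[
\text{\rm(i) }\ \E\int_0^1\ind{X_t\le y}\,dt\le\frac{Ky^2}{v(y)},\qquad
\text{\rm(ii) }\ \E\int_0^1\frac{1-t}{X_t}\ind{X_t\le y}\,dt\le\frac{Ky}{v(y)},\qquad
\text{\rm(iii) }\ \E[1-C_{k\delta}]\le2e^{-k\delta/8}.
\]
\end{lemma}

\begin{proof}
Put $Y=by$, $x=e^{-1/Y}$, $V=b^2v(y)\ge2$, $q(d)=\sum_{0\le j<d}x^j$ and $q_i=q(d_i)$. Then $q(d)\le\min(d,2Y)$. If $\xi_i\ge1$, then
\[
\xi_iq_i\le2\xi_i\min(\xi_i,Y)\quad\text{and}\quad d_i-q_i\ge\xi_i\min(\xi_i,Y)/(4Y).
\]
There are $m+\sum\xi_i^+$ leaves, and vertex $n$ is one of them. It follows that
\begin{equation}\label{gamma}
\gamma:=\sum_{i<n}(1-q_i)=m-1+\sum_i(d_i-q_i)\ge\frac{V-1}{8Y}\ge\frac V{16Y}.
\end{equation}

Read $S$ as the depth-first walk of a labelled forest. The \emph{spine} of a vertex consists of the index of its tree, the list of its strict ancestors, and, for each ancestor, the position of the child leading to that vertex. Suppose the ancestors form a set $A$ of size $k$. Deleting them leaves $m_A=m+\sum_{i\in A}\xi_i$ trees. A prescribed spine is therefore present with probability $m_A(n-k-1)!/(m(n-1)!)$. Given that it is, the subtree at its end has mean size $(n-k)/m_A$, by symmetry.

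If the vertex is the $(j+1)$th one, then $S_j-1$ counts the trees to the right of that subtree. The sum of $x^{S_j-1}$ over all spines with ancestor set $A$ is thus $k!\,q(m)\prod_{i\in A}q_i$. Since $k!(n-1-k)!/n!=\int_0^1t^k(1-t)^{n-1-k}dt$, summing over $A\subset\{1,\dots,n-1\}$ gives
\begin{align*}
\frac1n\E\sum_{j<n}x^{S_j-1}&=\frac{q(m)}m\int_0^1\Big(m+\sum_{i<n}\frac{t\xi_iq_i}{1-t+tq_i}\Big)\prod_{i<n}(1-t+tq_i)\,dt\\
&\le\int_0^\infty(2Y+2tV)e^{-\gamma t}dt\le KY^2/V .
\end{align*}
This proves (i).

Given the first $j$ vertices, the subtree of the next one has mean size $(n-j)/S_j$. Weighting each vertex by the size of its subtree, we obtain in the same way
\[
\frac1n\E\sum_{j<n}\frac{n-j}{nS_j}x^{S_j-1}=\frac{q(m)}m\sum_A\frac{|A|!\,(n-|A|)!}{n\cdot n!}\prod_{i\in A}q_i\le\int_0^1\prod_{i<n}(1-t+tq_i)\,dt\le\frac1\gamma .
\]
With \eqref{gamma}, this proves (ii).

Let $H$ be the height of a uniform vertex. The last computation, with $x=1$ and $|A|=k$, gives $\Q(H\ge k)=\binom nk^{-1}\sum_{|A|=k}\prod_{i\in A}d_i$. Let $B$ be an independent binomial variable with parameters $(n,t)$, where $tb\ge1$. Then
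\[
\tfrac12\Q(H\ge2nt)\le\Q(H\ge B)=\prod_i(1+t\xi_i)\le\exp\Big(-\frac14\sum_i\min(|t\xi_i|,|t\xi_i|^2)\Big)\le e^{-tb/4}.
\]
Taking $t=k/(2n)$ proves (iii), the cases $tb<1$ and $k>n$ being trivial.
\end{proof}

\subsection{Oscillations and lower envelopes}

Under $\p$, we generate $\pi$ by ordering independent uniform variables $U_1,\dots,U_n$ on $[0,1]$, which we also view as a circle. Put
\[
G_t=\sum_ia_i(\ind{U_i\le t}-t).
\]
The sum of the steps falling in an arc of length $h$ is the increment of $G$ over that arc, minus $hX_0$. The process $G_t/(1-t)$ is a martingale, so Doob's inequality and time reversal give $\E\|G\|^2\le K$. Let $R$ be the largest absolute sum of cyclically consecutive steps $a_{\pi_j}$. Then $R\le2\|G\|+X_0$ under $\p$, and $\|X\|\le R$ under $\Q$. By rotation invariance,
\begin{equation}\label{width}
\E_\Q\|X\|^2\le K\quad\text{if }X_0\le1 .
\end{equation}

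From now on $0<r\le r_0$, where $r_0$ is a small universal constant, and $\ell=\log^2(1/r)$. We use the following conventions.
\begin{itemize}
\item $A\preceq B$ means $A\le\ell^KB$, and $\tO(B)$ denotes a quantity whose absolute value is $\preceq B$.
\item An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ke^{-\ell/K}$. This is preserved by intersecting $r^{-K}$ such events.
\item A random variable $\eta\ge0$ is \emph{small} if $\E[\eta\wedge1]\preceq r$. This holds when the probability that $\eta>x$ is $\preceq r/x$ for $r\le x\le1$. It is preserved by addition and by multiplication by $\ell^K$.
\end{itemize}

\begin{lemma}\label{bernstein}
Define $G$ with arbitrary weights bounded in absolute value by $y$, the sum of whose squares is at most $V$. On a fixed arc of length $h$, the oscillation of $G$ is w.o.p.\ at most $K\ell(\sqrt{Vh}+y)$. The same holds for $\sqrt V$ times a Brownian bridge, with $y=0$.
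\end{lemma}

\begin{proof}
By splitting and rotating, assume that the arc is $[0,h]$ with $h\le1/2$. For $|x|y\le1$ we have $\E e^{xG_h}\le e^{x^2Vh}$. Take $x=\pm(\sqrt{Vh}+y)^{-1}$ and apply Doob's inequality to $\exp(x(1-h)G_t/(1-t))$.
\end{proof}

\begin{definition}
A degree sequence is \emph{$r$-fine} if $\delta\le r^3$ and $1/b\le r^3$. Its \emph{thickened forest} is the uniform forest with $m=\lceil rb\rceil$ trees whose degrees are obtained by adding $m-1$ leaves. We normalize it by the number $b$ of the original sequence.
\end{definition}

For the thickened forest, put
\[
v=v(r),\qquad u=r^2/v,\qquad g(t)=r+\sqrt{vt(1-t)},\qquad\Xi=\sup_{t\le1-u/2}g(t)/X_t .
\]
Its size $n$ is at least $r^{-6}$, its steps satisfy $|a_i|\le1$, and
\[
1\le\sum a_i^2\le1+r^4,\qquad r\le X_0\le r+r^3,\qquad r\le v\le2,\qquad r^2/2\le u\le r .
\]

\begin{lemma}\label{paths}
Let $\bs$ be $r$-fine. The following hold for both the tree and the thickened forest.
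\begin{enumerate}
\item[(i)] W.o.p., $X_s-X_t\preceq\sqrt{t-s}+r^2$ for all $s\le t\le1$. In particular, $\|X\|\preceq1$.
\item[(ii)] W.o.p., $1-C_\ell\le r^4$, and $Z\preceq r^2$ on $[\ell+1,\infty)$.
\item[(iii)] $\E[\omega\wedge1]\le K(\delta^{1/4}+r)$.
\end{enumerate}
For the thickened forest, we have moreover:
\begin{enumerate}
\item[(iv)] W.o.p., $X\preceq r$ on $[1-10u,1]$.
\item[(v)] $r\Xi$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work under $\p$. Divide the circle into $\lceil r^{-4}\rceil$ equal cells. Since $nr^4\ge r^{-2}$, w.o.p.\ each cell contains at least $nr^4/4$ points. In that case,
\begin{equation}\label{cells}
\text{any $j$ cyclically consecutive points lie in an arc of length }4j/n+3r^4 .
\end{equation}

\emph{Parts (i), (ii) and (iv).} Fix an arc of length $h$, and let $y\ge1/b$. The weights $a_i>y$ have sum at most $v(y)/y$, and Lemma \ref{bernstein} applies to the others. So w.o.p.\ the sum of the steps in every subarc is at least
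\[
-hX_0-hv(y)/y-K\ell\big(\sqrt{v(y)h}+y\big).
\]
Use this with $y=\sqrt h$ for dyadic $h\ge r^4$, and with $y=r$ for $h=82u$. For each $h$, take $O(1/h)$ arcs such that every arc of length $h/2$ lies in one of them. By \eqref{cells}, w.o.p.\ any $j$ cyclically consecutive steps have sum at least $-\ell^K(\sqrt{j/n}+r^2)$, and at least $-\ell^Kr$ if $j\le10un+1$. These statements are rotation invariant, so they hold under $\Q$. As $X_1=0$, they give (i) and (iv). Part (ii) follows from Lemma \ref{occupation}(iii), Markov's inequality and (i).

\emph{Part (iii).} Consider adjacent disjoint arcs of lengths $p$ and $p'$. Let $\alpha$ and $\alpha'$ be the centred indicators that $U_1$ falls in them. Then $\E[\alpha^2\alpha'^2]\le3pp'$, $\E[\alpha^2]\E[\alpha'^2]\le pp'$ and $\E[\alpha\alpha']=-pp'$. Expanding the product gives
\[
\E[(G_t-G_s)^2(G_{t'}-G_t)^2]\le K(t'-s)^2,\qquad s\le t\le t'\le s+1,
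\]
where $G$ is extended periodically. We use the maximal inequality \cite[Theorem 10.3]{Bi}: for a right-continuous process with this moment bound, the supremum of $\min(|G_t-G_s|,|G_{t'}-G_t|)$ over an interval of length $h$ exceeds $x$ with probability at most $Kh^2/x^4$. Covering the circle yields $\p(w(G,h)>x)\le Kh/x^4$ for $h\le1/4$. Together with $\E\|G\|^2\le K$, this gives $\E[w(G,h)^2]\le K\sqrt h$ for all $h$.

Now consider two adjacent cyclic runs containing at most $n\delta R+1$ steps in total, and take the smaller of their absolute sums. The maximum of this quantity over all such pairs is rotation invariant, and it dominates $\omega$ under $\Q$. Under $\p$, on the event \eqref{cells}, it is at most $2r+w(G,K\delta(1+\|G\|)+Kr^4)$. Splitting according to the size of $\|G\|$ and using the Cauchy--Schwarz inequality, we get
\[
\E_\Q[\omega\wedge1]\le Kr+K\sum_{j\ge0}(2^j\delta+r^4)^{1/4}\,\p(1+\|G\|\ge2^j)^{1/2}\le K(\delta^{1/4}+r).
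\]

\emph{Part (v).} Let $1\le x\le1/r$. On $[0,u]$ we have $g\le2r$. The maximal inequality for the supermartingale $(n-j)/S_j$ then gives $\Q(\sup_{[0,u]}g/X>x)\le4/x$.

Next let $u/2\le h\le1/4$ and $\rho=\sqrt{vh}\ge r/\sqrt2$. Let $(A^-,A)$ be one of the pairs of intervals
\[
([h/2,h],[h,2h])\quad\text{and}\quad([1-3h,1-2h],[1-2h,1-h]).
\]
On $A$ we have $g\le3\rho$. Put $y=3\rho/x\ge r^2$. For $s\in A^-$, the maximal inequality started at time $s$ gives
\[
\Q\big(\inf_AX\le y\big)\le\E\min(1,4y/X_s)=\int_{4y}^\infty\Q(X_s\le z)\frac{4y}{z^2}\,dz .
\]
Since $v(z)\ge v\min(1,z/r)$, Lemma \ref{occupation}(i) bounds the average of $\Q(X_s\le z)$ over $s\in A^-$ by
\[
\min\big(1,Kz\max(z,r)/\rho^2\big)\le\min(1,Kz/\rho).
\]
Hence $\Q(\sup_Ag/X>x)\le K\log(2+x)/x$. As $O(\log(1/r))$ such intervals cover $[u,1-u/2]$, we conclude that $\Q(\Xi>x)\preceq1/x$.
\end{proof}

\section{Thickening the base of the tree}\label{sec:thick}

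In this section $\bs$ is $r$-fine. We show that the profile of the tree is close to the Lamperti transform of the walk of its thickened forest.

\subsection{Cutting at uniform vertices}

The construction below runs Pitman's coalescent \cite{Pi} backwards; see \cite{AB} for a version of that coalescent with fixed degrees.

\begin{proposition}\label{cut}
The profile and cumulative profile $(Z^F,C^F)$ of the thickened forest satisfy
\[
\Wa((Z^\bs,C^\bs),(Z^F,C^F))\preceq r .
\]
\end{proposition}

\begin{proof}
Here $n$ and $\delta$ refer to the tree. Starting from the tree, repeat the following operation $m-1$ times. Choose a uniform vertex of the current forest and replace its subtree by a new leaf. Then insert the removed subtree as a new tree, at a uniform position after the first tree.

We claim that at each stage the probability of a forest is proportional to the number of leaves of its first tree. Consider a forest whose $k+1$ trees have $L_1,\dots,L_{k+1}$ leaves, with total $L$. To undo a cut, one chooses a tree $i\ge2$ and a leaf outside it. By induction, the weight of the forest is proportional to
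\[
\sum_{i\ge2}\big[(L-L_i)L_1+L_1(L_i-1)\big]=k(L-1)L_1,
\]
which proves the claim. Shuffling the trees of the final forest $F$ makes it uniform, so its profile has the required law.

We next bound the trees of $F$ other than the first. By the claim, $F$ may be viewed as a uniform labelled forest on $n_F=n+m-1$ vertices, conditioned on the leaf $n_F$ lying in the first tree. Explore the other trees in breadth-first order. After any $j$ steps there are $(n_F-j-1)!$ ways to complete $F$, whatever has been seen. So this walk starts at $m-1$ and samples $\xi_1,\dots,\xi_{n_F-1}$ without replacement until it hits zero. These steps have sum $1-m$, so the stopped walk is a non-negative supermartingale. Hence the largest generation of these trees, taken together, exceeds $xb$ with probability at most $r/x$.

Consider now the first tree. The original vertices that were cut are contained in a sample of $m-1$ independent uniform vertices, which we call marked. Let $y_k$ count the vertices in generation $k$ of the original tree that are marked or have a marked ancestor. Generation $k$ of the first tree of $F$ has between $z_k-y_k$ and $z_k$ vertices.

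Condition on the multiset of degrees in each generation of the original tree, and on the breadth-first ranks of the marks. The orders of the degrees within the generations are then independent and uniform. Hence $y_k/z_k$, stopped at the last generation, is a submartingale. Its unconditional mean is at most $m(k+1)/n$. By Doob's inequality, its maximum over $k\le2\ell/\delta$ exceeds $x$ with probability at most $K\ell r/x$. Since $\|Z^\bs\|\preceq1$ w.o.p., the variable
\[
\eta=\max_{k\le2\ell/\delta}|z_k-z^F_k|/b
\]
is small.

Use the time change $t\mapsto tn/n_F$ on $[0,2\ell]$, continued with slope one. It is within $2\ell m/n\preceq r$ of the identity. On $[0,2\ell]$ the profiles then differ by at most $\eta$, and the cumulative profiles by at most $2\ell\eta+m/n$. Lemma \ref{paths}(ii) takes care of later times.
\end{proof}

\subsection{The discretization error}

We now compare the number of generations with $\sum1/S_j$, an idea used for height bounds in \cite{Ad}.

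\begin{proposition}\label{euler}
For the thickened forest, $\E[\dist(\La\hat X,\La X)\wedge1]\le K\delta^{1/4}+\ell^Kr$. Moreover, $\Q(I_X(1-3u/4)>2\ell)\preceq r$.
\end{proposition}

\begin{proof}
Work on the events of Lemma \ref{paths}(i), (ii) and (iv). Let $k_*$ be the last $k$ with $t_k\le1-u/2$. Then $k_*\delta\le\ell$. Since $\delta\|X\|\preceq r^3$, we also have $t_{k_*-1}\ge1-3u/4$.

Write $x_k=X_{t_k}$. For $k\le k_*$ we have $\sqrt{\delta x_k}\le rx_k+r^2$ and $r\le\Xi x_k$, while $\Xi\ge1/2$. So Lemma \ref{paths}(i) provides a small variable $\eta=\ell^Kr\Xi$ such that
\[
(1-\eta)x_k\le X_t\le x_{k+1}+\eta x_k\qquad\text{for }t\in[t_k,t_{k+1}],\ k<k_* .
\]
The event $\eta>1/2$ has probability $\preceq r$. Outside it $x_k\le2x_{k+1}$, and therefore
\[
\frac1{1+2\eta}\,\frac{x_k}{x_{k+1}}\le\frac{I_X(t_{k+1})-I_X(t_k)}\delta\le1+2\eta .
\]
We sum these inequalities using $x_k/x_{k+1}\ge1+\log x_k-\log x_{k+1}$. This gives $I_X(t_{k_*})\le2\ell$ and
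\[
|I_X(t_k)-k\delta|\le2\eta\ell+\delta\log(\|X\|/r),\qquad k\le k_* .
\]
The right-hand side is small. If $\lambda$ is the time change of Lemma \ref{freeze}, then $|I_{\hat X}-I_X\circ\lambda|$ exceeds it by at most $2\delta$ on $[0,t_{k_*}]$. Apply Lemma \ref{lamperti}(ii) with $\tau=t_{k_*}$, together with Lemma \ref{paths}(iii) and (iv).
\end{proof}

\section{Coupling EI processes and proof of the main theorem}\label{sec:coupling}

Let $\bs$ and $\bs'$ be $r$-fine, and consider their thickened forests. Primes will indicate quantities associated with $\bs'$. Extending the steps by zeros, assume that
\begin{equation}\label{close}
\sup_i|a_i^+-(a_i')^+|\le r^3 .
\end{equation}
Let $M$ be the number of indices with $\min(a_i,a_i')>r^2$. For $i\le M$, the steps $a_i$ and $a_i'$ are within a factor $2$ of each other. For $i>M$, both are at most $2r^2$ in absolute value. Put
\[
\varsigma^2=\sum_{i>M}a_i^2,\qquad\varsigma'^2=\sum_{i>M}a_i'^2,\qquad\Delta=\varsigma'^2-\varsigma^2,\qquad\mu=\sum_{i\le M}a_i' .
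\]
Exchanging the two sequences if necessary, we assume $\Delta\ge0$. The definitions give
\begin{equation}\label{sizes}
M\le\mu/r^2,\qquad r^2\mu\le2v,\qquad\varsigma^2\le v,\qquad\Delta\le r^4+3r^3\mu\le7rv,\qquad v'\le4v+\Delta\le5v .
\end{equation}

\subsection{The small jumps}

We follow the dyadic scheme of \cite{KMT}. Its input is a special case of Sakhanenko's theorem \cite{Sa}. Consider independent centred variables bounded by $y$, whose sum $\Sigma$ has variance $V$. They can be coupled with a standard normal variable $\zeta$ so that
\begin{equation}\label{sakhanenko}
\E\exp\big(|\Sigma-\sqrt V\zeta|/(Ky)\big)\le1+\sqrt V/y .
\end{equation}

\begin{lemma}\label{kmt}
The variables $(U_i)_{i>M}$ can be coupled with a Brownian bridge $W$ so that, w.o.p.,
\[
\sup_t\Big|\sum_{i>M}a_i(\ind{U_i\le t}-t)-\varsigma W_t\Big|\preceq r^2 .
\]
The same holds for the primed steps.
\end{lemma}

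\begin{proof}
Reveal the binary digits of the $U_i$ level by level, down to intervals of length about $r^4$. For a dyadic interval $A$, let $\Sigma_A$ be the sum of the weights $a_i$, $i>M$, in its left half minus the sum of those in its right half. Given the earlier levels, $\Sigma_A$ is a sum of independent symmetric variables bounded by $2r^2$, with variance $V_A=\sum_{i>M}a_i^2\ind{U_i\in A}$. Couple it with a normal variable $\zeta_A$ by \eqref{sakhanenko}, independently over the intervals of that level.

The $\zeta_A$ are then independent standard normals. Hence there is a Brownian bridge $W$ whose increments over the two halves of each $A$ differ by $\sqrt{|A|}\,\zeta_A$.

Lemma \ref{bernstein}, with weights $a_i^2$, gives $|V_A-\varsigma^2|A||\preceq r^2\varsigma\sqrt{|A|}+r^4$ w.o.p. This implies $|\sqrt{V_A}-\varsigma\sqrt{|A|}|\preceq r^2$. Thus w.o.p.\ $\Sigma_A-\varsigma\sqrt{|A|}\,\zeta_A=\tO(r^2)$ for all these $A$. The error at the midpoint of $A$ is the average of the errors at its endpoints, plus half of this difference. There are $O(\log(1/r))$ levels, so the bound holds at all endpoints. On the intervals of the last level, both processes oscillate by $\tO(r^2)$, again by Lemma \ref{bernstein}.
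\end{proof}

\subsection{Absorbing the difference of variances}

Let $\tilde Y_t=X_0+\sum_ia_i\ind{U_i\le t}=X_0(1-t)+G_t$, and define $\tilde Y'$ likewise. Call $T$ a \emph{sampling time} for $(U_i)$ in either of two cases: $T$ is deterministic, or $T$ is an order statistic of fixed rank of the sample formed by $U_1,\dots,U_M$ and finitely many auxiliary uniform variables independent of $(U_i)_{i\le n}$.

\begin{proposition}\label{bridges}
One can construct, on one probability space, uniform samples $(U_i)_{i\le n}$ and $(U'_i)_{i\le n'}$, respective sampling times $T$ and $T'$, and a piecewise linear increasing homeomorphism $\lambda$ of $[0,1]$ with $\lambda(T)=T'$, such that w.o.p.
\[
0.9u\le1-T\le1.2u,\qquad\|\dot\lambda-1\|\preceq r,\qquad|\tilde Y'_{\lambda(t)}-\tilde Y_t|\preceq rg(t)\quad\text{for all }t\in[0,1].
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{bernstein} on $[0,h]$ and $[1-h,1]$ for dyadic $h\ge r^2$. It shows that
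\begin{equation}\label{weighted}
\text{a process as in Lemma \ref{bernstein}, with $y\le r^2$ and $V\preceq r^2v$, is w.o.p.\ $\tO(rg(t))$ for all $t$.}
\end{equation}

The main task is to construct $\lambda$, $T$, the points $U_i$ and $U'_i=\lambda(U_i)$ for $i\le M$, the auxiliary points, and a Brownian bridge $W^2$ independent of the primed points. We require the first two conclusions and, w.o.p.,
\begin{equation}\label{absorb}
\sqrt\Delta\,W^2_{\lambda(t)}-\mu(\lambda(t)-t)=\tO(rg(t))\quad\text{for all }t .
\end{equation}
If $r\mu\le10v$, then $\Delta\le31r^2v$ by \eqref{sizes}. In this case we take $\lambda=\id$, $T=1-u$ and an independent $W^2$, and \eqref{absorb} follows from \eqref{weighted}. In Steps 1--3 we assume $r\mu>10v$.

\emph{Step 1: two partitions with the same law.} Now $\mu>10$ and $\Delta\le4r^3\mu$. Set
\[
k=\lceil\mu/r\rceil\ge10/u,\qquad p=\lceil2/r\rceil,\qquad N=kp\in[2\mu/r^2,3\mu/r^2].
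\]
Choose $\alpha\in[0,\pi/2]$ with $\sin^2\alpha=\Delta N/(2\mu^2)\le6r$.

Let $\Gamma'_1,\dots,\Gamma'_k$ be independent gamma variables of shape $p$. Put $\Sigma'_j=\Gamma'_1+\dots+\Gamma'_j$ and $T'_j=\Sigma'_j/\Sigma'_k$. Let $B^2$ be an independent Brownian motion, and set
\[
W^2_t=B^2_t-tB^2_1,\qquad\zeta_j=\big(B^2_{T'_j}-B^2_{T'_{j-1}}\big)\big/\sqrt{T'_j-T'_{j-1}} .
\]
The $\zeta_j$ are independent standard normals, independent of $\Gamma'$. With further independent chi-square variables $\chi_j$ having $2p-1$ degrees of freedom, define
\[
2\Gamma_j=\Big(\sqrt{2\Gamma'_j}\cos\alpha-\zeta_j\sin\alpha\Big)^2+\chi_j\sin^2\alpha,\qquad2\Gamma''_j=\zeta_j^2+\chi_j .
\]
Then $2\Gamma_j$ has the law of $|\mathbf g\cos\alpha-\mathbf h\sin\alpha|^2$, for independent standard Gaussian vectors $\mathbf g,\mathbf h\in\mathbb R^{2p}$. So each of the sequences $\Gamma$ and $\Gamma''$ has the law of $\Gamma'$. Define $\Sigma_j,T_j$ and $\Sigma''_j,T''_j$ from them as above. Let $\lambda$ send $T_j$ to $T'_j$ and be linear in between.

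\emph{Step 2: the points.} Add $p-1$ independent uniform points to each interval $(T_{j-1},T_j)$. Together with $T_1,\dots,T_{k-1}$, and listed in a uniform order, they form a uniform sample of size $N-1\ge M$. Their images under $\lambda$ also form a uniform sample. The latter is independent of $B^2$, because it depends only on $\Gamma'$, the relative positions and the order. Call the first $M$ points $U_1,\dots,U_M$, and regard the others as auxiliary. Take $T=T_{k-\lceil ku\rceil}$.

\emph{Step 3: estimates.} W.o.p., every sum of $j$ consecutive terms of $\Gamma$, $\Gamma'$ or $\Gamma''$ equals $jp+\tO(\sqrt{jp})$, and all $\zeta_j$ are $\tO(1)$. All intervals of the three partitions then have length $(1+\tO(\sqrt r))/k$, which gives the bounds on $1-T$. Moreover,
\[
\Sigma_k,\Sigma'_k,\Sigma''_k=N(1+\tO(r)),\qquad T'_j-T''_j=\tO\Big(\sqrt{T_j(1-T_j)/N}\Big).
\]
Expanding the square gives
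\[
\Gamma_j=\Gamma'_j\cos^2\alpha-\zeta_j\sqrt{2\Gamma'_j}\,\sin\alpha\cos\alpha+\Gamma''_j\sin^2\alpha .
\]
Hence $\Gamma_j/\Gamma'_j=1+\tO(r)$, and so $\dot\lambda=1+\tO(r)$. Sum this identity over $j$, and use $\mu\sin\alpha=\sqrt{\Delta N/2}$, to get
\[
\mu(T'_j-T_j)=\frac{\sqrt{N\Sigma'_k}\cos\alpha}{\Sigma_k}\sqrt\Delta\,W^2_{T'_j}+\mu\sin^2\alpha\,\frac{\Sigma''_k}{\Sigma_k}(T'_j-T''_j).
\]
The first fraction is $1+\tO(r)$. Since $\Delta\le v$, \eqref{weighted} shows that replacing it by $1$ costs $\tO(rg(T_j))$. The second term is also $\tO(rg(T_j))$, because
\[
\mu\sin^2\alpha/\sqrt N=\Delta\sqrt N/(2\mu)\le Kr^2\sqrt\mu\le Kr\sqrt v .
\]
This proves \eqref{absorb} at the points $T_j$. Between them $\lambda-\id$ is linear and $g$ is concave, while $\sqrt\Delta\,W^2\circ\lambda$ oscillates w.o.p.\ by $\tO(\sqrt{\Delta/k})=\tO(r^2)$. So \eqref{absorb} holds everywhere.

\emph{Step 4: the remaining jumps, in both cases.} Let $B$ be a Brownian motion independent of everything so far. Define $B^1$ by $B^1_{\lambda(t)}=\int_0^t\dot\lambda^{1/2}dB$. It is also a Brownian motion independent of the earlier variables. Let $W$ and $W^1$ be the corresponding bridges. With $E_t=\int_0^t(\dot\lambda^{1/2}-1)\,dB$, we have
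\[
W^1_{\lambda(t)}-W_t=(1-t)E_t-t(E_1-E_t)-(\lambda(t)-t)B^1_1 .
\]
W.o.p.\ $\lambda(t)-t=\tO(rt(1-t))$ and, given $\lambda$, the Gaussian martingale $E$ has variance rate $\tO(r^2)$. The argument for \eqref{weighted} therefore gives $\varsigma(W^1_{\lambda(t)}-W_t)=\tO(rg(t))$ w.o.p.

Define a Brownian bridge $W'$ by $\varsigma'W'=\varsigma W^1+\sqrt\Delta\,W^2$. It is independent of the primed points, and $W$ is independent of the unprimed ones. Sample $(U_i)_{i>M}$ given $W$, and $(U'_i)_{i>M}$ given $W'$, according to Lemma \ref{kmt}. Both families of points, with their auxiliary variables, then have the required laws. W.o.p.,
\[
\tilde Y'_{\lambda(t)}-\tilde Y_t=\sum_{i\le M}(a'_i-a_i)(\ind{U_i\le t}-t)+\varsigma(W^1_{\lambda(t)}-W_t)+\big[\sqrt\Delta\,W^2_{\lambda(t)}-\mu(\lambda(t)-t)\big]+\tO(r^2).
\]
The first sum is covered by \eqref{weighted}, since $r^6M\le2r^2v$. The other terms have already been bounded.
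\end{proof}

\subsection{Conditioning to stay positive}

\begin{proposition}\label{forests}
Under \eqref{close}, the walks of the two thickened forests satisfy $\Wa(\La X,\La X')\preceq r$.
\end{proposition}

\begin{proof}
Let $\p$ be the probability measure of Proposition \ref{bridges}. Let $\phi$ interpolate linearly between $\phi(0)=0$ and the order statistics $\phi(j/n)=U_{(j)}$. Then $Y=\tilde Y\circ\phi$ is the rescaled unconditioned walk, and it is independent of $\phi$.

Represent the spacings as independent exponential variables divided by their sum. Bernstein's maximal inequality, applied given $Y$, and the bound $n\ge r^{-6}$ show that w.o.p.
\begin{equation}\label{spacings}
\|\phi-\id\|\preceq r^3,\qquad\sup_{t\le1}\Big|\int_0^t\frac{\dot\phi(s)-1}{Y_s\vee r^2}\,ds\Big|\preceq r .
\end{equation}
Let $\mathcal E$ be the event on which \eqref{spacings}, its primed version and the conclusions of Proposition \ref{bridges} all hold. On $\mathcal E$, put
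\[
\tau=\phi^{-1}(T),\qquad\tau'=\phi'^{-1}(T'),\qquad\Lambda=\phi'^{-1}\circ\lambda\circ\phi:[0,\tau]\to[0,\tau'].
\]
Then $\tau,\tau'\in[1-2u,1-3u/4]$ and $\|\Lambda-\id\|\preceq r$.

\emph{Change of measure.} Let $J=\min(\#\{i:U_i\le T\},\lfloor n(1-u/2)\rfloor)$. Define $J'$ from the primed variables in the same way, but with the same $u$. On $\mathcal E$ we have $J=\lfloor n\tau\rfloor$ and $J'=\lfloor n'\tau'\rfloor$.

Enlarge the filtration of $\pi$ at time zero by the order statistics and the auxiliary points, which are independent of $\pi$. Because $T$ is a sampling time, $J$ is a stopping time for this filtration. Put $D=D_J$, as in \eqref{density}. By optional stopping, under $D\cdot\p$ the walk $Y$ up to step $J$ can be completed, using extra randomness, to a walk $X$ with law $\Q$. The same holds for $D'=D'_{J'}$, $Y'$ and $X'$.

We have $D\le2\|Y\|/(ru)$, so $\E D^2\le Kr^{-6}$. Hence $\mathcal E$ also holds w.o.p.\ under $D\cdot\p$. Under that measure, Lemma \ref{paths}(v) shows that
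\[
\eta=\ell^Kr\max_{j\le J}g(j/n)/Y_{j/n}
\]
is small. Note that $\eta\ge\ell^Kr/2$. Let $\mathcal E'=\mathcal E\cap\{D>0,\ \eta\le1/2\}$. On $\mathcal E$ we have $g(\phi(t))\le2g(\lfloor nt\rfloor/n)$. So, if the constant in $\eta$ is large enough, on $\mathcal E'$ we have
\begin{equation}\label{relative}
|Y'\circ\Lambda-Y|\le\eta Y\quad\text{and}\quad\min(Y,Y'\circ\Lambda)\ge r^2\qquad\text{on }[0,\tau].
\end{equation}
In particular $D'>0$ there. Since $u\ge r^2/2$, both $1-J/n$ and $1-J'/n'$ equal $(1-T)(1+\tO(r))$. Thus, on $\mathcal E'$,
\[
\frac{D'}D=\frac{Y'_{\tau'}}{Y_\tau}\cdot\frac{Y_0}{Y'_0}\cdot\frac{1-J/n}{1-J'/n'}\ge1-K\eta .
\]
It follows that $\E[\min(D,D');\mathcal E']\ge1-\ell^Kr$.

Take a maximal coupling of $D\cdot\p$ and $D'\cdot\p$. Complete $X$ from the first sample point and $X'$ from the second. Outside an event of probability $\preceq r$, the two sample points coincide and belong to $\mathcal E'$. Then $X=Y$ on $[0,\tau]$ and $X'=Y'$ on $[0,\tau']$.

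\emph{Comparison of the Lamperti pairs.} On that event, \eqref{spacings} and \eqref{relative} give, for $t\le\tau$,
\[
I_X(t)=\int_0^{\phi(t)}\frac{ds}{\tilde Y_s}+\tO(r),\qquad I_{X'}(\Lambda(t))=\int_0^{\phi(t)}\frac{\dot\lambda(s)\,ds}{\tilde Y'_{\lambda(s)}}+\tO(r).
\]
The ratio of the integrands is within $K\eta$ of $1$. By Proposition \ref{euler}, $I_X(\tau)\le2\ell$ outside an event of probability $\preceq r$. Hence $\sup_{[0,\tau]}|I_X-I_{X'}\circ\Lambda|$ is small. So is $\sup_{[0,\tau]}|X-X'\circ\Lambda|\le\eta\|X\|$.

Finally, $2u\le10u'$ by \eqref{sizes}. Lemma \ref{paths}(iv) therefore gives $X\preceq r$ on $[\tau,1]$ and $X'\preceq r$ on $[\tau',1]$, w.o.p. Lemma \ref{lamperti}(ii) finishes the proof.
\end{proof}

Propositions \ref{cut}, \ref{euler} and \ref{forests} and the triangle inequality show that any two $r$-fine sequences satisfying \eqref{close} obey
\begin{equation}\label{two}
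\Wa\big((Z^\bs,C^\bs),(Z^{\bs'},C^{\bs'})\big)\le K(\delta^{1/4}+\delta'^{1/4})+\ell^Kr .
\end{equation}

\subsection{Identification of the limit}

In view of \eqref{two}, it suffices to prove convergence along one convenient sequence.

\begin{proposition}\label{limit}
For every parameter $\theta$, the process $X^\theta$ is almost surely admissible. Moreover, there are degree sequences $\bs_k$ with $\delta_k+1/b_k+\eps(\bs_k,\theta)\to0$ and $\Wa((Z^{\bs_k},C^{\bs_k}),(Z^\theta,C^\theta))\to0$.
\end{proposition}

\begin{proof}
Take one vertex with $1+\lfloor k\beta_i\rfloor$ children for each $i\le\sqrt k$. Add $\lfloor\sigma^2k^2/2\rfloor$ vertices with two children, $k^2$ vertices with one child, and the required number of leaves, which is $\sigma^2k^2/2+O(k^{3/2})$. Then $b_k\sim k$, the size $n_k$ is of order $k^2$, and $\eps(\bs_k,\theta)\to0$. In particular $\delta_k\log n_k\to0$.

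By \cite[Proposition 1]{AU}, if $b_k\to\infty$ and $d_i^k/b_k\to\beta_i$ for all $i$, then $X^k=X^{\bs_k}$ converges weakly to $X^\theta$ in Skorohod space, and $X^\theta>0$ on $(0,1)$. By Lemmas \ref{freeze} and \ref{paths}, $\hat X^k$ also converges weakly to $X^\theta$ for $\dist$. We may assume that this convergence is almost sure.

Fix $a\in(0,1/2)$. The supermartingale $(n-j)/S_j$ gives
\[
\Q\big(\inf_{[a,1-a]}X^k\le y\big)\le\E\min(1,y/(aX^k_a)).
\]
Letting $k\to\infty$ and then $y\to0$ shows that $X^\theta$ is bounded away from zero on compact subsets of $(0,1)$. By bounded convergence, $\int_a^{1-a}|1/\hat X^k-1/X^\theta|\to0$.

It remains to control the interval $[0,a]$. We drop the index $k$. For $c_j\le i<c_{j+1}$ we have $S_i\le z_{j+1}+c_{j+1}-i$. So, if $z_{j+1}\ge1$,
\[
\sum_{c_j\le i<c_{j+1}}\frac1{S_i}\ge\log\Big(1+\frac{z_j}{2z_{j+1}}\Big)\ge\frac12\log\frac{2z_j}{z_{j+1}} .
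\]
Summing over the generations completed by time $a$ gives $I_{\hat X}(a)\le3I_X(a)+2\delta\log n+\delta$. Lemma \ref{occupation}(ii) gives $\E I_X(a)\le a/y+Ky/v(y)$. For fixed $y>0$, the quantity $v(y)=1-\sum|a_i|(|a_i|-y)^+$ converges to $\sigma^2+\sum\beta_i\min(\beta_i,y)$. Therefore
\[
\lim_{a\to0}\limsup_{k\to\infty}\E I_{\hat X^k}(a)\le\inf_{y>0}\frac{K}{\sigma^2/y+\sum_i\beta_i\min(\beta_i/y,1)}=0,
\]
because $\sigma>0$ or $\sum\beta_i=\infty$.

Fatou's lemma now shows that $X^\theta$ is admissible. It also follows that $I_{\hat X^k}\to I_{X^\theta}$ in probability, uniformly on each $[0,1-a]$. Since $X^\theta_{1-}=0$, Lemma \ref{lamperti}(ii) with $\tau$ close to $1$ gives $\dist(\La\hat X^k,\La X^\theta)\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r^3=6(\delta+\eps)$. We may assume $r\le r_0$, as otherwise the bounds are trivial. Then $n\ge1/\delta\ge4$.

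We first check that $1/b\le4\eps$. Otherwise $b\beta_i\ge d_i-1/4$ for all $i$, and so
\[
\sum d_i^2-n+2=b^2\ge\sum_i(b\beta_i)^2\ge\sum d_i^2-(n-1)/2,
\]
which forces $n\le3$. Hence $\bs$ is $r$-fine and $\sup_i|a_i^+-\beta_i|\le5\eps$.

For large $k$, the sequence $\bs'=\bs_k$ of Proposition \ref{limit} is $r$-fine and satisfies \eqref{close}. Letting $k\to\infty$ in \eqref{two}, we get
\[
\Wa\big((Z^\bs,C^\bs),(Z^\theta,C^\theta)\big)\le K\delta^{1/4}+\ell^Kr .
\]
In any coupling, Lemmas \ref{lamperti}(i) and \ref{freeze} give
\[
\dist(X^\bs,X^\theta)\le2\omega+\delta\|X^\bs\|+\dist\big((Z^\bs,C^\bs),(Z^\theta,C^\theta)\big).
\]
By \eqref{width} and Lemma \ref{paths}(iii), the bound $K\delta^{1/4}+\ell^Kr$ therefore holds for the triples. It implies both assertions of the theorem.
\end{proof}

\section{Optimality and examples}\label{sec:ex}

\subsection{Two hubs in one generation}

\begin{proof}[Proof of Theorem \ref{optimal}]
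Only the lower bound remains. By \eqref{width}, there is a universal $A\ge1$ such that, with probability at least $3/4$, no generation has more than $Ab$ vertices. Put $\kappa=1/(32A)$, and let $M$ be a large integer.

Take $M$ vertices with $M^2+1$ children, called hubs, and $M^3+1$ leaves. Then $b^2=M^5+M^3+1$. Add vertices with one child until the size is $n=\lceil bM^2/\kappa\rceil$. As $M\to\infty$, we have $\delta+1/b\sim\delta\sim\kappa M^{-2}$. It is thus enough to prove that $\Wa(Z^\bs,Z^\theta)\ge M^{-1/2}/K$ for every $\theta$.

Let $\Phi(f)$ be the $M$th largest upward jump of $f$, or zero if $f$ has fewer than $M$ upward jumps. Then $|\Phi(f)-\Phi(f')|\le2\dist(f,f')$, and $\Phi(Z^\theta)=\beta_M$ is deterministic. Since $M^2/b\sim M^{-1/2}$, it suffices to show that each of the events
\[
\{\Phi(Z^\bs)\ge M^2/(2b)\}\quad\text{and}\quad\{\Phi(Z^\bs)=0\}
\]
has probability at least $1/K$.

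For the first event, use rotation invariance. The probability that two hubs lie within cyclic distance $Ab$ in breadth-first order is at most $2A\kappa$. The expected number of hub--leaf pairs within that distance is at most $3A\kappa M^2$. So, with probability at least $3/4-8A\kappa=1/2$, the hubs lie in distinct generations, each of which contains at most $M^2/2$ leaves. Each of these generations satisfies $z_{k+1}-z_k\ge M^2/2$.

The second event occurs whenever some generation contains two hubs, because only a generation containing a hub can be followed by a larger one. Let $p_k$ be the conditional probability, given the earlier generations, that generation $k$ contains at least two hubs.

Suppose that at least $M/2$ hubs are still unexplored. By \eqref{density}, the degrees in generation $k$ form a uniform sample of size $z_k$ from the unexplored ones, biased by their sum. For a uniform sample, the conditional mean of this sum increases with the number of hubs. The bias can therefore only increase the probability of seeing two hubs. The usual lower bound for a hypergeometric variable to be at least two gives
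\[
p_k\ge K^{-1}\min\big(1,z_k(z_k-1)M^2/n^2\big).
\]

With probability at least $1/2$, both of the following hold.
\begin{itemize}
\item The first $n/4$ vertices include at most $M/2$ hubs. This follows from rotation invariance and Chebyshev's inequality, applied to a bounded number of cyclic windows of length $n/3$.
\item At most $K/\delta$ generations have $c_k\le n/4$. This follows from Lemma \ref{occupation}(iii).
\end{itemize}
The generations with $c_k\le n/4$ contain at least $n/4$ vertices. On the above event, the Cauchy--Schwarz inequality shows that they satisfy $\sum z_k(z_k-1)\ge n^2\delta/K-n$. As $n\delta=b\to\infty$ and $\delta M^2\to\kappa$, we get $\sum_kp_k\ge c$ on this event, for a universal $c>0$.

Let $\rho$ be the first generation containing two hubs. Then
\[
\Q(\rho<\infty)=\E\sum_{k\le\rho}p_k\ge c\big(1/2-\Q(\rho<\infty)\big),
\]
so $\Q(\rho<\infty)\ge c/(2+2c)$.
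\end{proof}

\subsection{Convergent degree sequences}

\begin{proof}[Proof of Corollary \ref{qualitative}]
The sequences $(d_i^k/b_k)_i$ and $\beta$ are non-increasing, and $\beta_i\to0$. Hence $\eps_k\to0$. Since $1/\delta\ge\sum d_i/b$, we have $\delta_k\to0$ if $\sum\beta_i=\infty$. If $\sigma>0$, use $\sum d_i(d_i-1)=b^2-1$ together with
\[
b^{-2}\sum_{i>j}d_i(d_i-1)\le d_{j+1}/(b\delta).
\]
These give $\limsup\delta_k\le\beta_{j+1}/\sigma^2$ for every $j$, so again $\delta_k\to0$. Now apply Theorem \ref{main}.
\end{proof}

\begin{example}[Power law degrees]
Fix $\alpha\in(1,2)$. Let $d_i=1+\lfloor(k/i)^{1/\alpha}\rfloor$ for $i\le k$, and let all other vertices be leaves. Put $\gamma^2=\sum_{i\ge1}i^{-2/\alpha}$. Then $n$ is of order $k$, and $b^2=\gamma^2k^{2/\alpha}+O(k)$. For $\sigma=0$ and $\beta_i=i^{-1/\alpha}/\gamma$, we obtain $\delta=O(n^{1/\alpha-1})$ and $\eps=O(n^{1-2/\alpha})$. The distance in Theorem \ref{main} is therefore
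\[
O\big(n^{-(\alpha-1)/(4\alpha)}+n^{-(2-\alpha)/(3\alpha)}\log^Kn\big).
\]
\end{example}

\end{document}
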